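\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{\textbf{Global Positive Solutions of a Semi-Linear SPDE: a Proof by an Integrating Factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the global existence theorem of Dozzi and L\'opez-Mimbela for $du=(\Delta u+G(u))\,dt+\kappa u\,dW_t$ on a bounded domain, with Dirichlet boundary condition and $0\le G(z)\le\Lambda z^{1+\beta}$. Their criterion and their pointwise bound follow, with the same constants, from the linear Gronwall lemma and the chain rule. No supersolution, comparison principle or heat kernel estimate is used. We also prove their bounds for the probabilities of blowup and of global existence.
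\end{abstract}

\section{Introduction}

Fix a bounded domain $D\subset\R^d$ and a standard real Brownian motion $W$ on a filtered probability space. This note concerns the equation
\begin{equation}\label{spde}
\begin{aligned}
du(t,x)&=\bigl(\Delta u(t,x)+G(u(t,x))\bigr)\,dt+\kappa u(t,x)\,dW_t, && t>0,\ x\in D,\\
u(0,x)&=f(x), && x\in D,\\
u(t,x)&=0, && t>0,\ x\in\partial D.
\end{aligned}
\end{equation}
Here $\kappa\neq0$, the function $G:\R_+\to\R_+$ is locally Lipschitz, and $f\not\equiv0$ is nonnegative, bounded and continuous. With positive constants $C$, $\Lambda$ and $\beta$, Section 3 assumes
\begin{equation}\label{lower}
G(z)\ge Cz^{1+\beta},\qquad z\ge0,
\end{equation}
and Section 4 assumes instead
\begin{equation}\label{upper}
G(z)\le\Lambda z^{1+\beta},\qquad z\ge0.
\end{equation}
We write $\|\cdot\|$ for the supremum norm on $D$ and $S_t=e^{t\Delta}$ for the Dirichlet heat semigroup. Blowup at a finite time $T$ means that $\|u(t)\|\to\infty$ as $t\uparrow T$.

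The main theorem of Dozzi and L\'opez-Mimbela \cite[Theorem 5]{DLM} involves the increasing process
\begin{equation}\label{Phi}
\Phi(t)=\Lambda\beta\int_0^te^{\kappa\beta W_r}\bigl\|e^{-\kappa^2r/2}S_rf\bigr\|^\beta\,dr .
\end{equation}
It states that if \eqref{upper} holds, $G(z)/z$ is increasing and $\Phi(\infty)<1$, then $v=e^{-\kappa W}u$ is global and at most $(1-\Phi(t))^{-1/\beta}e^{-\kappa^2t/2}S_tf$. From this and a heat kernel estimate of Ouhabaz and Wang \cite{OW} they derive a criterion in terms of the first eigenfunction \cite[Theorem 7]{DLM}. Under \eqref{lower} they bound the probability of blowup from below \cite[Proposition 3]{DLM}. In the deterministic case $\kappa=0$, $G(z)=z^{1+\beta}$, the condition on $\Phi$ goes back to Weissler \cite{Weissler}.

The proofs of such criteria that we know all start from a barrier chosen in advance. Weissler traps a monotone iteration below it. This is also the method of \cite{DLM} and of its extension to systems in \cite{SMK}; Robinson and Sier\.z\c{e}ga \cite{RS} give a general version. Meglioli and Punzo \cite{MP} use a barrier as the weight of a space in which the solution map is a contraction. The shortest route known to us is that of Meier \cite{Meier} (see also Chung and Hwang \cite{CH}), which allows a time-dependent coefficient and so applies path by path. One takes the local solution, constructs a supersolution $B(t)S_tf$ from a Bernoulli equation for $B$, and invokes the semilinear comparison principle. That principle is proved in turn by linearizing the equation for the difference of the two functions and applying a linear estimate.

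Our observation is that a linear estimate, applied once to the local solution itself, already suffices. The factor
\[
M(t)=\exp\Bigl(\Lambda\int_0^t\|u(r)\|^\beta\,dr\Bigr)
\]
absorbs the reaction term, in the sense that $v/M\le e^{-\kappa^2t/2}S_tf$. The derivative of $M^{-\beta}$ involves the solution only through $v/M$, so the estimate closes at once. Compared with Meier's route, there is no barrier to find or verify, no comparison principle, and no need to know that the solution is differentiable. The ingredients are classical: the exponential bound for a heat equation with bounded potential, the function $s\mapsto S_{t-s}u(s)$ familiar from blowup proofs (see e.g.\ \cite{MP}), and the integration step in Bihari's inequality \cite{Bihari}. Our contribution is only their combination into a proof of this theorem.

We use the following notion of solution. Put $\ip{\varphi_1}{\varphi_2}=\int_D\varphi_1\varphi_2\,dx$. When $\partial D$ is smooth, a \emph{weak solution} of \eqref{spde} up to a stopping time $\tau$ is a nonnegative continuous adapted field $u$, bounded on $[0,t]\times D$ for each $t<\tau$, such that $u(0)=f$ and
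\begin{equation}\label{weak}
d\ip{u}{\varphi}=\bigl(\ip{u}{\Delta\varphi}+\ip{G(u)}{\varphi}\bigr)\,dt+\kappa\ip{u}{\varphi}\,dW_t\quad\text{on }[0,\tau)
\end{equation}
for each $\varphi\in C^2(\overline D)$ that is zero on $\partial D$.

Section 2 contains the standard reduction to a pathwise equation. Section 3 treats blowup by known methods, with full proofs. The main theorem is Theorem \ref{main} in Section 4. Its proof uses only Proposition \ref{local} and can be read directly after it.

\section{An associated random integral equation}

Recall that $S_t$ has a symmetric kernel $p_t(x,y)\ge0$ with $\int_Dp_t(x,y)\,dy\le1$, and that $S_t\varphi(x)$ is continuous on $[0,\infty)\times D$ when $\varphi$ is bounded and continuous. The theorems of \cite{DLM} concern the Dirichlet problem
\begin{equation}\label{v}
\partial_tv=\Delta v-\frac{\kappa^2}{2}v+e^{-\kappa W_t}G(e^{\kappa W_t}v),\qquad v(0)=f,
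\end{equation}
and are proved there for its integral form, which we also adopt. With
\[
\E_t=e^{\kappa W_t-\kappa^2t/2},\qquad w(t,x)=e^{\kappa^2t/2}v(t,x),
\]
this integral form reads
\begin{equation}\label{w}
w(t)=S_tf+\int_0^tS_{t-r}\,g(r)\,dr,\qquad g(r)=\E_r^{-1}G(\E_rw(r)).
\end{equation}
A solution on $[0,T)$ is required to be nonnegative, continuous, and bounded on $[0,t]\times D$ for each $t<T$.

\begin{proposition}\label{local}
For every continuous path $W$, equation \eqref{w} has a unique maximal solution, defined on an interval $[0,T)$. If $T<\infty$, then $\|w(t)\|\to\infty$ as $t\uparrow T$.
\end{proposition}

\begin{proof}
Given $t_0,R>0$, choose $L\ge1$ such that $\E_r^{-1}G(\E_rz)$ is bounded by $L$ and $L$-Lipschitz in $z$ for $r\le t_0+1$ and $z\le R+1$. Put $\delta=1/(2L)$. If the equation is started at a time $s\le t_0$ from a datum of norm at most $R$, its right side is a contraction on the continuous functions $[s,s+\delta]\times D\to[0,R+1]$. By the semigroup property, solutions can be restarted and concatenated. This gives existence and uniqueness. If $T\le t_0$, it also gives $\|w(s)\|>R$ for $T-\delta<s<T$, since otherwise $w$ would extend beyond $T$.
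\end{proof}

From now on $w$ is this maximal solution and $v=e^{-\kappa^2t/2}w$. The next statement (cf.\ \cite[Proposition 1]{DLM}) serves only to identify $T$ with the blowup time of \eqref{spde}. It is the only place where $\partial D$ has to be smooth.

\begin{proposition}\label{link}
If $\partial D$ is smooth, then $u=\E w=e^{\kappa W}v$ is the unique maximal weak solution of \eqref{spde}.
\end{proposition}

\begin{proof}
The solution $w_n$ for the bounded Lipschitz nonlinearity $G(\cdot\wedge n)$ is global, and it is adapted as the limit of its Picard iterates. By uniqueness, $\{T>t\}$ is the union over $n$ of the events $\{\E w_n\le n\text{ on }[0,t]\times D\}$, and $w(t)=w_n(t)$ on the $n$-th event. Hence $T$ is a stopping time and $w$ is adapted.

Since $d\E=\kappa\E\,dW$ and $d\E^{-1}=\E^{-1}(\kappa^2dt-\kappa\,dW)$, It\^o's product rule shows that \eqref{weak} for a field $u=\E w$ is equivalent to
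\[
d\ip{w}{\varphi}=\bigl(\ip{w}{\Delta\varphi}+\ip{g}{\varphi}\bigr)\,dt .
\]
This follows from \eqref{w}, because $S_t$ is symmetric and $\frac{d}{dt}S_t\varphi=S_t\Delta\varphi$. Conversely, when $\varphi$ is a Dirichlet eigenfunction it is a linear differential equation for $\ip{w}{\varphi}$. Solving it shows that the two sides of \eqref{w} have the same eigenfunction expansion.
\end{proof}

\section{A lower bound for the probability of blowup}

Assume \eqref{lower}. Denote by $\lambda_1$ the smallest Dirichlet eigenvalue of $-\Delta$ and by $\psi>0$ its eigenfunction with integral one. Thus $\psi$ is bounded and $S_t\psi=e^{-\lambda_1t}\psi$. Put
\[
X_t=\kappa\beta W_t-\Bigl(\lambda_1+\frac{\kappa^2}{2}\Bigr)\beta t,\qquad A_t=\int_0^te^{X_r}\,dr .
\]
Like \cite{DLM}, we use Kaplan's method \cite{Kaplan}. By \eqref{w}, \eqref{lower} and Jensen's inequality, the positive function $I(t)=e^{\lambda_1t}\ip{w(t)}{\psi}$ satisfies
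\[
I'(t)=e^{\lambda_1t}\ip{g(t)}{\psi}\ge Ce^{X_t}I(t)^{1+\beta},\qquad t<T .
\]
Dividing by $I^{1+\beta}$ and integrating gives $C\beta A_t\le I(0)^{-\beta}$ for $t<T$. Therefore
\begin{equation}\label{y0}
T<\infty\quad\text{whenever}\quad A_\infty>y_0:=\frac{1}{C\beta\ip{f}{\psi}^{\beta}} .
\end{equation}

The law of $A_\infty$ was found by Dufresne \cite{Dufresne}. We derive it by the martingale method of ruin theory (see Paulsen \cite{Paulsen} and Milevsky \cite{Milevsky}). Let $\alpha=(2\lambda_1+\kappa^2)/(\kappa^2\beta)$ and $\theta=2/(\kappa\beta)^2$, and let $H$ be the distribution function of the reciprocal gamma density
\begin{equation}\label{h}
h(y)=\frac{(\theta/y)^{\alpha}e^{-\theta/y}}{y\,\Gamma(\alpha)}\quad(y>0),\qquad h(y)=0\quad(y\le0).
\end{equation}
This density is smooth on $\R$, and $y^2h'(y)+((\alpha+1)y-\theta)h(y)=0$ everywhere. For fixed $y>0$, the process $Y_t=e^{-X_t}(y-A_t)$ satisfies
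\[
dY_t=\theta^{-1}\bigl((\alpha+1)Y_t-\theta\bigr)\,dt-\kappa\beta Y_t\,dW_t .
\]
By It\^o's formula $H(Y_t)$ has no drift, so it is a bounded martingale with mean $H(y)$. Since $X_t\to-\infty$ a.s., it tends to $1$ on $\{A_\infty<y\}$, and it is eventually $0$ on $\{A_\infty>y\}$. Hence
\[
P[A_\infty<y]\le H(y)\le P[A_\infty\le y],\qquad y>0.
\]
As $H$ is continuous, it is the distribution function of $A_\infty$. Together with \eqref{y0}, this gives the blowup estimate of \cite{DLM}.

\begin{proposition}\label{blowup}
Under \eqref{lower}, $P[T<\infty]\ge\int_{y_0}^\infty h(y)\,dy$.
\end{proposition}

\noindent\textbf{Remark.} The density printed in the arXiv version of \cite{DLM} has $(y/\theta)^\alpha$ in place of $(\theta/y)^\alpha$. This is a misprint: the gamma law quoted there leads to \eqref{h}.

\section{Global existence of $v$}

We now drop \eqref{lower} and come to the main theorem. Note that \eqref{Phi} can be written as $\Phi(t)=\Lambda\beta\int_0^t\E_r^\beta\|S_rf\|^\beta\,dr$.

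\begin{theorem}\label{main}
Let $G$ satisfy \eqref{upper}. On every path such that $\Phi(t)<1$ for all finite $t$, and in particular when $\Phi(\infty)<1$, the solution of \eqref{v} is global and
\begin{equation}\label{bound}
0\le v(t,x)\le\frac{e^{-\kappa^2t/2}S_tf(x)}{(1-\Phi(t))^{1/\beta}},\qquad t\ge0,\ x\in D.
\end{equation}
\end{theorem}

\begin{proof}
For $t<T$ put
\[
q(t)=\Lambda\E_t^\beta\|w(t)\|^\beta,\qquad M(t)=\exp\int_0^tq(r)\,dr .
\]
The function $q$ is locally bounded and lower semicontinuous, so $M$ is well defined and locally Lipschitz. By \eqref{upper}, $g(r)\le q(r)w(r)$.

Fix $t<T$ and $x\in D$, and let $F(s)=(S_{t-s}w(s))(x)$ for $0\le s\le t$. Applying $S_{t-s}$ to \eqref{w} at time $s$ gives
\[
F(s)=S_tf(x)+\int_0^s(S_{t-r}g(r))(x)\,dr\le S_tf(x)+\int_0^sq(r)F(r)\,dr .
\]
By Gronwall's lemma,
\begin{equation}\label{one}
w(t,x)=F(t)\le M(t)\,S_tf(x).
\end{equation}
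Since $(M^{-\beta})'=-\beta qM^{-\beta}$ a.e., it follows that
\begin{equation}\label{two}
1-M(t)^{-\beta}=\Lambda\beta\int_0^t\E_r^\beta\Bigl\|\frac{w(r)}{M(r)}\Bigr\|^\beta dr\le\Phi(t).
\end{equation}
Thus $M\le(1-\Phi)^{-1/\beta}$, and \eqref{one} yields \eqref{bound} for $t<T$. If $T$ were finite, $w$ would be bounded by $(1-\Phi(T))^{-1/\beta}\|f\|$, contrary to Proposition \ref{local}.
\end{proof}

\noindent\textbf{Remark.} The monotonicity of $G(z)/z$ assumed in \cite{DLM} was not used. If $G$ is nondecreasing, one may instead relax the standing hypotheses and let $G$ and $f$ be merely continuous. Indeed, \eqref{one} and \eqref{two} use nothing about the form of $g$ except $0\le g\le\Lambda\E^\beta w^{1+\beta}$. The Picard iterates of \eqref{w}, started from $0$ and with datum $f\wedge n$ at step $n$, increase, so each has this property. They are therefore bounded by $(1-\Phi(t))^{-1/\beta}S_tf$, and their limit satisfies \eqref{w} by monotone convergence.

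\bigskip

It remains to express the criterion through $\lambda_1$ and $\psi$. Suppose, as in \cite{DLM}, that
\begin{equation}\label{K}
f\le KS_\eta\psi\quad\text{for some constants }K>0,\ \eta\ge0 .
\end{equation}
Because $\psi$ is an eigenfunction, $S_rf\le Ke^{-\lambda_1(r+\eta)}\psi$. Inserting this in \eqref{Phi} gives
\[
\Phi(t)\le\frac{A_t}{y_1},\qquad y_1:=\frac{e^{\lambda_1\beta\eta}}{\Lambda\beta\,(K\|\psi\|)^{\beta}} .
\]
Since $A$ is strictly increasing and $A_\infty$ has density $h$, Theorem \ref{main} has the following consequence.

\begin{theorem}\label{eigen}
Under \eqref{upper} and \eqref{K}, the solution of \eqref{v} is global on the event $\{A_\infty\le y_1\}$. In particular, $P[T=\infty]\ge\int_0^{y_1}h(y)\,dy$.
\end{theorem}

\noindent\textbf{Remarks.} 1) Theorem \ref{eigen} contains \cite[Theorem 7]{DLM}. There $D$ is a H\"older-$C^1$ domain, and the threshold for $A_\infty$ is $y_1$ divided by $\bigl((1+c)\|\psi\|\int_D\psi\bigr)^\beta$. The constant $c$ comes from \cite{OW} and satisfies $p_1(x,y)\le(1+c)e^{-\lambda_1}\psi(x)\psi(y)$. Integrating this inequality against $\psi(y)$ gives
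\[
1\le(1+c)\int_D\psi^2\le(1+c)\|\psi\|\int_D\psi ,
\]
so that threshold is at most $y_1$. Neither this comparison nor Theorem \ref{eigen} depends on how $\psi$ is normalized.

2) On a smooth domain, Proposition \ref{link} transfers all these results to \eqref{spde}. The bound \eqref{bound} becomes $0\le u(t,x)\le(1-\Phi(t))^{-1/\beta}\E_tS_tf(x)$.

\end{document}
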